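\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newtheorem{infdefinition}{Informal Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mlow}{\mu_{\rm low}}
\newcommand{\mup}{\mu_{\rm up}}
\newcommand{\rdet}{\rho_{\rm det}}
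\newcommand{\rrand}{\rho_{\rm rand}}
\newcommand{\eps}{\varepsilon}

\title{On the Memory Required for Dense Language Generation in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much memory is needed to generate densely from an unknown language. In language generation in the limit, a learner reads examples of a target language and must eventually produce only unseen strings of that language. With unlimited memory, its outputs can have lower density $1/2$ in the target, or $1-1/e$ if it is randomized.

First, we give an exact criterion for deterministic generators. Suppose that the generator may keep $t\,b(t)$ bits after $t$ examples, where $b$ is nondecreasing. If $\sum_t 2^{-b(t)}/t$ converges, then every countable collection can be generated with lower density arbitrarily close to $1/2$. If the series diverges, then the lower density can be forced to zero, even when the target is known in advance. The threshold is therefore $\log\log t$ bits per example, however long the examples are. The criterion extends to generators that also store examples verbatim, and it shows that storing an adaptively chosen $99\%$ of them is not enough.

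Second, we find the exact trade-off for randomized generators. With room for a fraction $a$ of the examples and for $c\,t\log\log t$ further bits, where $c>0$, the optimal lower density is $1-e^{-\min\{a+c,\,1\}}$.

Neither answer depends on the collection of languages.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

In Gold's model of identification in the limit, a learner reads an enumeration of an unknown language and must eventually name it \cite{Gol67}. Kleinberg and Mullainathan \cite{KM24} asked the learner only to produce unseen strings of the language. They proved that this task, \emph{language generation in the limit}, is solvable for every countable collection of candidate languages. Their generator may retreat to a negligible part of the target. Kleinberg and Wei \cite{KW25} proposed to measure this failure by the lower density of the outputs in the target, and the best guarantees are now known. They are $1/2$ for deterministic generators \cite{KW26a} and $1-1/e$ for randomized ones \cite{CLS26}.

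The algorithms behind these two numbers consult the full list of past examples. Kleinberg, Mehrotra, Saberi, and Velegkas \cite{KMSV26} asked how much of that list a generator needs. They showed that every countable collection can be generated with no memory, provided that no example is repeated infinitely often. They also obtained density guarantees for finite collections under several forms of bounded memory. The generators in these results output infinite sets, which may contain strings that have already been seen. This leaves open the cost of the standard task, in which the generator names one string per round and that string has to be new:
\begin{center}
\emph{How much must a generator remember in order to keep producing\\ new strings that cover a constant fraction of the target?}
\end{center}
We answer this question for every countable collection, for both deterministic and randomized generators.

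\subsection{Model and Results}

We describe the model briefly here and define it in Section~\ref{sec:prelim}. Logarithms are to base $2$.

\subsubsection{Generation, Density, and Memory Budgets}

An adversary picks a target $K$ from a countable collection $\cL$ of infinite languages and enumerates it as $x_1,x_2,\ldots$. After seeing $x_t$, the generator outputs a string $y_t$. From some round on, $y_t$ must lie in $K\setminus\{x_1,\ldots,x_t\}$. Breadth is measured by the lower density in $K$ of the set $O=\{y_1,y_2,\ldots\}$.

We allow two kinds of memory at once: stored examples, as in \cite{KMSV26}, and arbitrary bits, as in \cite{FPP26}.

\begin{infdefinition}[Memory budget; see Definition~\ref{def:budget}]
A generator has budget $(a,b)$ if, after round $t$, it retains at most $at$ examples of its choice, with their arrival times, and at most $t\,b(t)$ further bits.
\end{infdefinition}

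We write $\rdet(\cL;a,b)$ and $\rrand(\cL;a,b)$ for the supremum of the lower densities that deterministic and randomized generators with this budget can guarantee on $\cL$. A randomized generator has free access to its random seed, and it faces an enumeration that is fixed in advance.

\subsubsection{A Threshold for Deterministic Generators}

Our first result says that a deterministic generator either does as well as it would with unlimited memory or guarantees nothing. A single series decides which.

\begin{theorem}[Deterministic threshold]\label{thm:det}
Let $\cL$ be a nonempty countable collection of infinite languages, let $a\in[0,1)$, and let $b:\N\to[0,\infty)$ be nondecreasing. Then
\[
\rdet(\cL;a,b)=
\begin{cases}
1/2 & \text{if }\ \displaystyle\sum_{t\ge1}\frac{2^{-b(t)/(1-a)}}{t}<\infty\,,\\[4mm]
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

For example, suppose that no examples are stored. Then $t(\log\log t+2\log\log\log t)$ bits suffice for density arbitrarily close to $1/2$ on every countable collection. With $t(\log\log t+\log\log\log t)$ bits, no positive density can be guaranteed even for $\cL=\{\N\}$. The first bound does not depend on the lengths of the examples, so it can be arbitrarily smaller than the data.

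At the other end, take $b$ constant. The series then diverges for every $a<1$. A generator that may keep any $99\%$ of its examples, and a constant number of bits per example besides, can still be held to density zero.

\subsubsection{A Trade-off for Randomized Generators}

Randomization does not change the order of the memory required, but it replaces the jump by a curve.

\begin{theorem}[Randomized trade-off]\label{thm:rand}
Let $\cL$ be a nonempty countable collection of infinite languages, let $a\in[0,1)$, and let $c>0$. Then
\[
\rrand(\cL;\,a,\,c\log\log t)=1-e^{-\min\{a+c,\,1\}}\,.
\]
\end{theorem}

With the same budget, Theorem~\ref{thm:det} gives $1/2$ when $a+c>1$ and $0$ otherwise. Both values depend only on $a+c$. In this sense, storing an example verbatim is worth exactly $\log\log t$ bits.

The hard enumeration for Theorem~\ref{thm:rand} does not depend on the generator. It cuts the target into long intervals and shuffles each one. Its $t$-th example is among the first $t^5$ strings of the target, so the bound does not rely on extremely long examples.

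\subsection{Proof Overviews}

\paragraph{Where the series comes from.}
A generator that cannot tell whether a string has appeared must avoid that string forever. Divide time into epochs $[2^j,2^{j+1})$. Suppose that the examples of epoch $j$ lie far out in $K$ and that each is remembered with about $\beta_j$ bits. Then roughly a fraction $2^{-\beta_j}$ of $K$ becomes indistinguishable from them. These losses accumulate, so something is left only if $\sum_j2^{-\beta_j}$ converges. The same accumulation governs membership filters for sets of unknown size \cite{PSW13}.

\paragraph{Proof overview of the positive results.}
We partition the domain, once and for all, into blocks of constant size. For every $K\in\cL$, all but finitely many blocks lie inside $K$ or avoid it, and each long prefix of $K$ is nearly tiled by blocks (Lemma~\ref{lem:blocks}). The generator answers an example with another element of the same block. Pairs give density $1/2$. Large blocks with random priorities give $1-e^{-p}$ when only a random fraction $p$ of the strings is tracked.

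To remember which blocks it has visited, the generator stores short fingerprints. A block that is not far ahead of the current round has a fingerprint of its own and is tracked exactly. The remaining blocks share fingerprints, and the generator gives up every block that shares a stored one. The fingerprints are designed so that this loses little of \emph{every} prefix of \emph{every} language (Lemma~\ref{lem:finger}).

\paragraph{Proof overview of the negative results.}
We follow the set of strings that the generator must avoid as the adversary presents examples from a large pool. If this set grows slowly, then the state compresses the examples. A moment argument shows that neither bits nor stored examples allow this (Lemma~\ref{lem:compress}). Comparing each round with all earlier rounds makes the estimates telescope to the series of Theorem~\ref{thm:det}.

Two difficulties remain. First, a generator need not answer membership queries, and on a repetition-free enumeration it can learn about the past from the future. We handle this by taking the pool to be the end of a random order. A martingale then relates all outputs to those that fall in the pool (Lemma~\ref{lem:race}). Second, a randomized generator may err with small probability, so there may be no string that it avoids with certainty. We use instead the strings that it has become unlikely to output (Lemma~\ref{lem:soft}).

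\subsection{Discussion and Open Questions}

The memory in our theorems is spent on novelty. If outputting a seen string did not count as an error, then a memoryless rule would name half of the target before the adversary does (Remark~\ref{rem:memoryless}). This explains why our answers do not depend on the collection, whereas the set-based bounds of \cite{KMSV26} decay with its size. The two sets of results measure different things and do not conflict.

Our model is information-theoretic. It charges only for what is carried between rounds, and it does not charge for computation or for the random seed. The optimal values are suprema, and we do not claim that they are attained. We leave three questions open. What is the threshold when lower density is replaced by upper density? How does it change if a vanishing fraction of the outputs may be seen strings? And does Theorem~\ref{thm:rand} survive when the seed must be stored?

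\subsection{Related Work}

\paragraph{Generation with density.}
The values $1/2$ and $1-1/e$ for unlimited memory are due to \cite{KW25,KW26a} and \cite{CLS26}, respectively. We take from Cai, Li, Shen, Wang, and Zhang \cite{CLS26} the idea of playing a finite game inside each block, using the Ranking rule of \cite{KVV90} in the randomized case. Their blocks are reserved during the interaction and depend on its history. Ours are fixed in advance and so need not be remembered. Pairing also underlies the characterization of local breadth in \cite{KW26b}. Strauss, Butoi, and Cotterell \cite{SBC26} study generators for which only a fraction of the outputs must be new.

\paragraph{Generation and identification with bounded memory.}
Buffers of chosen examples go back to work on incremental identification \cite{LZ96}. The closest work to ours is \cite{KMSV26}. We adopt its description of a generator by an output map and an update map, and its use of the membership pattern of an example. Flammarion, Pabbaraju, Papazov, Stouras, and Svensson \cite{FPP26} count bits for languages recognized by automata of bounded size. They trade space against the part of the target that the learned hypothesis omits. Neither paper determines the memory needed for lower density of the output sequence.

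\paragraph{Filters and streaming.}
Approximate membership by fingerprints originates in \cite{Blo70,CFG78}. Pagh, Segev, and Wieder \cite{PSW13} discovered that a filter for a growing set of $t$ keys needs $\Theta(t\log\log t)$ bits at a small constant error rate, and Liu, Yin, and Yu \cite{LYY20} gave succinct constructions. Two ideas from \cite{PSW13} are essential here. One is to use a sequence of filters with summable error rates. The other is to derive compression from slow growth of the set of possible keys. Their lower bound has the factor $1-9\eps$ in front of $\log\log t$ at error rate $\eps$. We need a bound that is tight at every error rate, allows stored examples, and applies to generators that are only eventually correct, so we prove ours from scratch. The cost of naming an unseen item over a finite universe has been studied in mirror games \cite{GS19} and in missing item finding \cite{Sto23}.

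\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The domain $\cX$ is countable and has a fixed canonical order, which identifies it with $\N=\{1,2,\ldots\}$. A language is an infinite subset of $\cX$. We list a collection as $L_1,L_2,\ldots$, with repetitions if it is finite. For an infinite set $K$, let $K_{\le n}$ consist of its first $n$ elements, and put
\[
\mlow(S;K)=\liminf_{n\to\infty}\frac{|S\cap K_{\le n}|}{n}\,,\qquad
\mup(S;K)=\limsup_{n\to\infty}\frac{|S\cap K_{\le n}|}{n}\,.
\]
An enumeration of $K$ is a sequence $x_1,x_2,\ldots$ with range $K$, and $S_t=\{x_1,\ldots,x_t\}$. We write $[n]=\{1,\ldots,n\}$ and read $\log\log t$ as $0$ at $t=1$.

\begin{definition}[Generator with budget $(a,b)$]\label{def:budget}
Let $a\in[0,1)$ and let $b:\N\to[0,\infty)$ be nondecreasing. A deterministic generator with budget $(a,b)$ starts in a fixed state $q_0$ with an empty buffer and follows fixed maps
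\[
y_t=\mathrm{out}_t(q_{t-1},x_t)\,,\qquad q_t=\mathrm{upd}_t(q_{t-1},x_t)\,.
\]
Its state is a pair $q_t=(B_t,v_t)$. The \emph{buffer} satisfies $B_t\subseteq B_{t-1}\cup\{(t,x_t)\}$ and $|B_t|\le at$. The \emph{word} $v_t$ lies in a fixed set $V_t$ with $|V_t|\le2^{t\,b(t)}$.

A randomized generator is a family of such generators, indexed measurably by a random seed that is independent of the enumeration.
\end{definition}

The maps may depend on the collection and on the round number. Storing the round number would cost only $O(\log t)$ bits.

\begin{definition}[Generation in the limit \cite{KM24}]
The output $y_t$ is \emph{valid} if $y_t\in K\setminus S_t$, and it is an \emph{error} otherwise. A generator generates $K$ in the limit if, on every enumeration of $K$, it makes finitely many errors with probability one. It generates $\cL$ in the limit if it does so for each $K\in\cL$.
\end{definition}

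\begin{definition}[Optimal lower density]
Let $O=\{y_1,y_2,\ldots\}$. The value $\rdet(\cL;a,b)$ is the supremum of the $\sigma\ge0$ for which some deterministic generator with budget $(a,b)$ generates $\cL$ in the limit and has $\mlow(O;K)\ge\sigma$ on every enumeration of every $K\in\cL$. The value $\rrand(\cL;a,b)$ is defined in the same way for randomized generators, with $\E[\mlow(O;K)]\ge\sigma$. The supremum of the empty set is $0$.
\end{definition}

Some authors forbid repeated examples or repeated outputs. Our theorems hold under all of these conventions. The generators we build tolerate repeated examples and never repeat an output. The negative results use repetition-free enumerations and allow repeated outputs.

We use one known bound, which holds even with unlimited memory.

\begin{fact}[\cite{KW25}]\label{fact:half}
If a deterministic generator generates $K$ in the limit, then $\mlow(O;K)\le1/2$ on some repetition-free enumeration of $K$.
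\end{fact}

The adversary presents the least element of $K$ that neither party has named. In rounds that are perfect squares, it instead presents the least element that it has not yet presented.

\section{Dense Generators with Limited Memory}\label{sec:upper}

This section proves the positive halves of the two main theorems. Fix a countable collection $\cL$ and $a\in[0,1)$.

\begin{theorem}[Deterministic generator]\label{thm:det-upper}
Let $b$ be nondecreasing with $\sum_t2^{-b(t)/(1-a)}/t<\infty$, and let $\eps\in(0,1)$. Some deterministic generator with budget $(a,b)$ generates $\cL$ in the limit and has $\mlow(O;K)\ge1/2-\eps$ on every enumeration of every $K\in\cL$.
\end{theorem}

\begin{theorem}[Randomized generator]\label{thm:rand-upper}
Let $c>0$ and $\sigma<1-e^{-\min\{a+c,1\}}$. Some randomized generator with budget $(a,c\log\log t)$ generates $\cL$ in the limit and, on every enumeration of every $K\in\cL$, has $\mlow(O;K)\ge\sigma$ with probability one.
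\end{theorem}

Both results come from one construction, with different parameters.

\subsection{Blocks, Reserves, and Fingerprints}

The three structures below depend only on $\cL$ and the parameters, so they occupy no memory.

\begin{lemma}[Blocks]\label{lem:blocks}
For every integer $s\ge2$, the domain can be partitioned into \emph{blocks} of size at most $s$ so that the following hold for every $K\in\cL$.
\begin{enumerate}[label=(\roman*)]
\item All but finitely many of the blocks that meet $K$ are contained in $K$.
\item The set $\cA_n(K)$ of blocks of size exactly $s$ contained in $K_{\le n}$ satisfies $s\,|\cA_n(K)|=n-o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{signature} of $x$ is the binary sequence whose $i$-th bit records whether $x\in L_i$. Regard finite binary strings as the nodes of a tree, and give a node of depth $d$ the capacity $s(d+1)$. Process the elements in canonical order, and place each at the shortest prefix of its signature that is not yet full. At each node, group the elements in order of arrival into sets of size $s$. The last group may remain incomplete. These groups are the blocks.

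Let $K=L_z$. Nodes of depth less than $z$ hold finitely many elements in total. The elements at any deeper node all lie in $K$ or all lie outside it. This proves (i).

For (ii), stop the process just after the $n$-th element of $K$ is placed. Call a node a $K$-node if its depth is at least $z$ and its $z$-th bit is $1$. Every completed group at a $K$-node belongs to $\cA_n(K)$, so each nonempty $K$-node leaves fewer than $s$ elements of $K_{\le n}$ uncovered.

Fix $D\ge z$. The nodes of depth at most $D$ hold a number of elements that is bounded independently of $n$. A nonempty $K$-node of greater depth has a full parent. That parent is a $K$-node and holds at least $sD$ elements of $K_{\le n}$. There are at most $n/(sD)$ such parents, and each has two children. Hence at most $2n/D+O(1)$ elements of $K_{\le n}$ are uncovered. Since $D$ is arbitrary, (ii) follows.
\end{proof}

\begin{remark}[No memory is needed without novelty]\label{rem:memoryless}
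Take $s=2$. Answer each example with the other element of its block, or with the example itself if the block is a singleton. By (ii), this memoryless rule names a set of lower density $1/2$ in $K$ before the adversary does. By (i), its outputs eventually lie in $K$ if no example is repeated infinitely often. It fails only by outputting strings that have been seen.
\end{remark}

When the generator cannot answer inside a block, it will draw on a reserve. Let $\cH$ be the countable family of infinite sets that are intersections of finitely many languages of $\cL$. It includes the empty intersection $\cX$.

\begin{lemma}[Reserves]\label{lem:reserve}
There are pairwise disjoint sets $Z_1,Z_2,\ldots$ such that $H\cap Z_t$ is infinite for all $H\in\cH$ and $t\in\N$, and $Z=\bigcup_tZ_t$ has $\mup(Z;K)=0$ for all $K\in\cL$.
\end{lemma}

\begin{proof}
List the pairs $(H,t)$ so that each occurs infinitely often. For the $i$-th pair, add to $Z_t$ an element of $H$ that exceeds all earlier choices and the $i^2$-th element of each of $L_1,\ldots,L_i$. If $K=L_z$, then $|Z\cap K_{\le n}|\le z+\sqrt n$.
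\end{proof}

Let $\cY$ be the countable family consisting of the languages of $\cL$ and the sets $H\cap Z_t$.

\begin{lemma}[Fingerprints]\label{lem:finger}
For all positive integers $d$ and $R$, the set of blocks can be partitioned into at most $2^{d+1}R$ \emph{cells}, each called \emph{private} or \emph{shared}. A private cell consists of one block, and every shared cell $C$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $z\le d$ and all $n$, at most $n/R$ blocks of $C$ belong to $\cA_n(L_z)$.
\item For all $Y\in\cY$, the union of the blocks of $C$ has upper density at most $1/R$ in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{type} of a block records which of $L_1,\ldots,L_d$ contain it. List the blocks of each type in order of their least elements, and cut the list into consecutive runs of length $R$. If the list is finite, its last run may be shorter. Give each block of the first run a private cell. Create $R$ shared cells for the type, and assign the blocks of each later run to them by a uniformly random injection, independently for different runs.

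For (i), we may assume that the blocks of the type of $C$ lie in $L_z$. Those whose least element lies in $(L_z)_{\le n}$ form an initial segment of the list of length at most $n$. This segment meets at most $\lceil n/R\rceil$ runs. The cell $C$ has no block from the first run and at most one from each other run, and $\lceil n/R\rceil-1\le n/R$.

For (ii), the number of elements of $Y_{\le n}$ in blocks of $C$ is a sum of independent contributions in $[0,s]$, one from each run. At most $n$ of them can be nonzero, and the sum has mean at most $n/R$. By Hoeffding's inequality, it exceeds $n/R+n^{2/3}$ with probability at most $\exp(-2n^{1/3}/s^2)$. By the Borel--Cantelli lemma, (ii) holds almost surely for all of the countably many pairs $(C,Y)$. Fix an outcome for which it holds.
\end{proof}

\subsection{The Generator}

\paragraph{Parameters.}
The construction takes integers $s\ge2$ and $\ell\ge1$, and reals $\kappa\in(a,1]$ and $0<\eps<p\le1$, such that either $p<\kappa$ or $p=\kappa=1$. It also takes a nondecreasing sequence of integers $0\le\beta_j\le j$, defined for large $j$, such that
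\begin{equation}\label{eq:params}
\sum_j2^{-\beta_j}<\infty
\qquad\text{and}\qquad
(\kappa-a)\,\beta_{\lfloor\log t\rfloor}+s+5\le b(t)\quad\text{for all large }t\,.
\end{equation}
Choose positive integers $d_j\to\infty$ slowly enough that $\sum_j2^{d_j-\beta_j}<\infty$, and put $R_j=2^{j+\beta_j-d_j-1}$. Choose $j_0$ so large that the inequality in \eqref{eq:params} holds for all $t\ge t_0:=2^{j_0}$ and
\begin{equation}\label{eq:sum}
\sum_{j\ge j_0}\frac{2^j}{R_j}\le\eps\,.
\end{equation}
For $j\ge j_0$, \emph{epoch} $j$ consists of the rounds $2^j\le t<2^{j+1}$. Its cells are those of Lemma~\ref{lem:finger} with parameters $d_j$ and $R_j$. There are at most $2^{j+\beta_j}$ of them.

The seed colors the elements of $\cX$ independently. Each element receives each color $1,\ldots,\ell$ with probability $p/\ell$, and it stays uncolored with probability $1-p$. When $p=\ell=1$, no randomness is used.

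\paragraph{State.}
The generator keeps a growing set of \emph{entries}. An entry is either an example in the buffer or the name of a cell of some epoch. A block is
\begin{itemize}
\item \emph{open} if it contains a buffered example or forms a private cell that is an entry;
\item \emph{abandoned} if it is not open and belongs to a shared cell that is an entry;
\item \emph{untouched} otherwise.
\end{itemize}
Each open block has a \emph{mask}, which is a subset of the block and is initially empty.

For each $i\le t$, the generator also keeps one bit saying whether $i$ is \emph{alive}, meaning that $x_u\in L_i$ whenever $\max\{i,t_0\}\le u\le t$. Let $H_t\in\cH$ be the intersection of the $L_i$ with $i$ alive and $i\le r$, for the largest $r\in\{0,\ldots,t\}$ that makes this intersection infinite. This is the usual intersection rule for generation (see, e.g., \cite{CP25,KMSV26}).

\paragraph{Rules.}
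In a round $t<t_0$, keep nothing and output $\min Z_t$. In a round $t\ge t_0$, update the alive bits, let $A$ be the block of $x_t$, and do the following.
\begin{enumerate}
\item \textbf{Record.} Suppose that $x_t$ is colored and $A$ is untouched. If one more entry would make the total exceed $\kappa t$, create none and call the round \emph{skipped}. Otherwise, put $(t,x_t)$ in the buffer if this keeps its size at most $at$. If it does not, enter the cell of the current epoch that contains $A$.
\item \textbf{Reply.} If $A$ is open, add $x_t$ to its mask. If $A$ is open and $A\setminus Z$ now has a colored element outside the mask, output one of least color and add it to the mask. Break ties by the canonical order.
\item \textbf{Fall back.} If there was no reply, output the least colored element of $H_t\cap Z_t$ whose block is untouched. If there is none, output $\min Z_t$.
\end{enumerate}
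Only untouched blocks become open. Hence open blocks stay open and abandoned blocks stay abandoned.

\begin{lemma}[Memory]\label{lem:memory}
The generator has budget $(a,b)$ for every seed.
\end{lemma}

\begin{proof}
The buffer obeys its bound by Rule~1. Fix $t\ge t_0$, and put $J=\lfloor\log t\rfloor$ and $\beta=\beta_J$. If a cell was entered in round $u$, then the buffer held more than $au-1$ examples and there were at most $\kappa u$ entries at the end of that round. So at most $k=(\kappa-a)t+1$ cells have been entered by round $t$.

The epochs up to $J$ have $\Gamma\le2^{J+1+\beta}\le2t\,2^\beta$ cells in total. The number of possible sets of entered cells is therefore at most
\[
\sum_{i\le k}\binom{\Gamma}{i}\le2^{k\beta}\,(1+2^{-\beta})^{\Gamma}\le2^{k\beta}e^{2t}\le2^{(\kappa-a)t\beta+4t}\,,
\]
where we used $\beta\le t$. There are at most $t$ entries, so the masks take at most $st$ bits when listed in a fixed order of the entries. The alive bits take $t$ more. By \eqref{eq:params}, the total is at most $t\,b(t)$.
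\end{proof}

Fix a target $K=L_z$ and an enumeration of it. Call an element \emph{missed} if it is presented in a skipped round or before round $t_0$.

\begin{lemma}[Validity]\label{lem:valid}
The generator never repeats an output. With probability one, finitely many elements are missed and finitely many outputs are errors.
\end{lemma}

\begin{proof}
Replies lie outside $Z$ and are added to a mask. The other outputs lie in the pairwise disjoint sets $Z_t$. So no output is repeated.

Distinct entries are created by distinct colored examples. Thus round $t$ can be skipped only if $S_t$ has more than $\kappa t$ colored elements. This is impossible if $\kappa=1$. If $p<\kappa$, then by the strong law of large numbers it almost surely happens for only finitely many $t$. Hence finitely many elements are missed.

Almost surely, the colored elements have density $p$ in every $Y\in\cY$. At any time there are finitely many open blocks, and epoch $j$ has contributed at most $2^j$ entries. By Lemma~\ref{lem:finger}(ii) and \eqref{eq:sum}, the open and abandoned blocks cover a set of upper density at most $\eps<p$ in $H_t\cap Z_t$. So the last clause of Rule~3 is never used, and every output from round $t_0$ on is colored.

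Next, suppose that $y_t=x_u$ with $u\le t$ and that this element is not missed. After Rule~1 of round $u$, its block was open or abandoned. Hence $y_t$ is not a fallback output, and it must be a reply. Then its block was open in round $u$, so $x_u$ entered the mask before the output of that round was chosen. This contradicts Rule~2. Therefore only missed elements can be output after they have been seen, and each of them at most once.

It remains to count outputs outside $K$. A reply lies in a block that meets $K$, so by Lemma~\ref{lem:blocks}(i) only finitely many replies lie outside $K$. The index $z$ is alive in all large rounds. Each $i<z$ either stops being alive or has $K\setminus L_i$ finite. So in all large rounds, the intersection of the $L_i$ with $i\le z$ alive is a cofinite subset of $K$. Then $H_t\subseteq K$, and the fallback output lies in $K$.
\end{proof}

Call a block \emph{spoiled} if it is ever abandoned, contains a missed element, or meets $Z$. An unspoiled block becomes open in the first round in which one of its colored elements is presented.

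\begin{lemma}[Few blocks are spoiled]\label{lem:spoiled}
With probability one, at most $\eps n+o(n)$ blocks of $\cA_n(K)$ are spoiled.
\end{lemma}

\begin{proof}
Missed elements and $Z$ account for $o(n)$ blocks, by Lemmas~\ref{lem:valid} and~\ref{lem:reserve}. Epoch $j$ enters at most $2^j$ shared cells. If $d_j\ge z$, each of them contains at most $n/R_j$ blocks of $\cA_n(K)$, by Lemma~\ref{lem:finger}(i). Only finitely many epochs have $d_j<z$, and for these Lemma~\ref{lem:finger}(ii) gives the bound $n/R_j+o(n)$. Summing and using \eqref{eq:sum} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det-upper}}

\begin{proof}
Take $s=2$ and $p=\kappa=\ell=1$, so that the generator is deterministic. For large $j$, put
\[
\beta_j=\min\left\{j,\ \left\lfloor\frac{b(2^j)-7}{1-a}\right\rfloor\right\}.
\]
By Cauchy's condensation test, $\sum_j2^{-b(2^j)/(1-a)}<\infty$. Since $b$ is nondecreasing, \eqref{eq:params} holds. Lemmas~\ref{lem:memory} and~\ref{lem:valid} give the budget and generation in the limit.

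When the first element of an unspoiled block of size two is presented, the block opens and the generator outputs the other element. By Lemmas~\ref{lem:blocks}(ii) and~\ref{lem:spoiled}, $|O\cap K_{\le n}|\ge n/2-\eps n-o(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rand-upper}}

\begin{proof}
Choose $a<p<\kappa<\min\{a+c,1\}$ with $1-e^{-p}>\sigma$, and put $\beta_j=\lfloor\log j+2\log\log j\rfloor$ for large $j$. Since $\kappa-a<c$, condition \eqref{eq:params} holds for every fixed $s$. Lemmas~\ref{lem:memory} and~\ref{lem:valid} again give the budget and generation in the limit.

Put $\delta=p/\ell$, and let $\eta>0$ be small with $\eta s$ an integer. Let $A\subseteq K$ be a block of size $s$, with elements $u_1,\ldots,u_s$ in order of first appearance. Call $A$ \emph{typical} if
\begin{enumerate}[label=(T\arabic*)]
\item one of $u_1,\ldots,u_{\eta s}$ is colored, and
\item for all $0\le i\le s$ and $k\in[\ell]$, at least $\delta(s-i)-\eta s$ of $u_{i+1},\ldots,u_s$ have color $k$.
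\end{enumerate}
The enumeration is independent of the colors. By Hoeffding's inequality, $A$ fails to be typical with probability at most $(1-p)^{\eta s}+\ell(s+1)e^{-2\eta^2s}$. This is at most $\eta$ when $s$ is large. These events are independent for different blocks, and the sets $\cA_n(K)$ increase with $n$. So, almost surely, at most $\eta n/s+o(n)$ blocks of $\cA_n(K)$ fail to be typical.

Let $A$ be typical and unspoiled. Let $o_k$ be the total number of replies in $A$ of color at most $k$, with $o_0=0$. We claim that
\begin{equation}\label{eq:colors}
o_k-o_{k-1}\ge\delta(s-o_k-\eta s)-\eta s\qquad\text{for }k\in[\ell]\,.
\end{equation}
Put $i=o_k+\eta s$. If $i>s$, the right side is negative and there is nothing to prove. Otherwise, consider the $o_k+1$ rounds in which $u_{\eta s},\ldots,u_i$ first appear. By (T1), the block is open during Rule~2 in each of them. One of these rounds has no reply of color at most $k$. In that round, every element of $A$ of color $k$ is in the mask. The elements $u_{i+1},\ldots,u_s$ have not yet been presented, so those of color $k$ have been output. Now (T2) gives \eqref{eq:colors}.

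Rearranging \eqref{eq:colors} gives $s-o_k\le(s-o_{k-1}+2\eta s)/(1+\delta)$. Hence
\[
o_\ell\ge s\left(1-(1+p/\ell)^{-\ell}-2\ell\eta\right).
\]
Together with Lemmas~\ref{lem:blocks}(ii) and~\ref{lem:spoiled}, this shows that almost surely
\[
\mlow(O;K)\ge(1-\eta-s\eps)\left(1-(1+p/\ell)^{-\ell}-2\ell\eta\right),
\]
provided that both factors are positive. Choose $\ell$ large, then $\eta$ small and rational, then $s$ large, and finally $\eps$ small. The right side then exceeds $\sigma$.
\end{proof}

\section{Memory Lower Bounds for Dense Generation}\label{sec:lower}

We now prove the negative halves of the main theorems. They concern one language $K$, which the generator may know. We identify $K$ with $\N$ by its canonical order and treat any output outside $K$ as a dummy symbol. Throughout this section, the budget needs to hold only for large $t$, and the generator needs to succeed only on repetition-free enumerations.

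\begin{theorem}[Deterministic lower bound]\label{thm:det-lower}
Suppose that $\sum_t2^{-b(t)/(1-a)}/t=\infty$. If a deterministic generator with budget $(a,b)$ generates $K$ in the limit, then $\mlow(O;K)=0$ on some repetition-free enumeration of $K$.
\end{theorem}

Put $n_k=2^{5^k}$ for $k\ge0$. The \emph{shuffled enumeration} presents $1$ and $2$, and then proceeds in stages $k=0,1,\ldots$. Stage $k$ presents the integers in $(n_k,n_{k+1}]$ in a uniformly random order, independently of the other stages. Note that $x_t\le t^5$.

\begin{theorem}[Randomized lower bound]\label{thm:rand-lower}
If a randomized generator with budget $(a,c\log\log t)$ generates $K$ in the limit, then on the shuffled enumeration
\[
\E[\mlow(O;K)]\le1-e^{-\min\{a+c,\,1\}}\,.
\]
In particular, this bound holds on some fixed repetition-free enumeration.
\end{theorem}

Theorem~\ref{thm:det} follows from Theorems~\ref{thm:det-upper} and~\ref{thm:det-lower} and Fact~\ref{fact:half}. Theorem~\ref{thm:rand} follows from Theorems~\ref{thm:rand-upper} and~\ref{thm:rand-lower}. Letting $a$ and $c$ tend to zero in Theorem~\ref{thm:rand-lower} also gives the following.

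\begin{corollary}\label{cor:zero}
Suppose that a randomized generator keeps $o(t)$ examples and $o(t\log\log t)$ bits, and that it generates $K$ in the limit. Then $\mlow(O;K)=0$ almost surely on the shuffled enumeration.
\end{corollary}

This covers generators that output single strings under the sliding-window and adaptive-buffer models of \cite{KMSV26}.

\subsection{Compression, Averaging, and Random Orders}

The first lemma says that a small state cannot place many past examples in small sets.

\begin{lemma}[Compression]\label{lem:compress}
Fix a deterministic generator with budget $(a,b)$, a sequence $\sigma$ of length $n$, a set $P$ of finite size $M$, and $\gamma\in(0,1]$. Let $X=(X_1,\ldots,X_t)$ be a random element of $P^t$ with $\Pr[X=x]\le(\gamma M)^{-t}$ for all $x$. Put $\tau=n+t$, and let $Q$ be the state after $\sigma X$.

Let $F(Q)\subseteq P$ be a function of $Q$, and let $E_i\subseteq P$ be a function of $X_1,\ldots,X_{i-1}$. Define
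\[
Y_i=F(Q)\setminus E_i\,,\qquad
h=\sum_{i=1}^t\Pr[X_i\in Y_i]\,,\qquad
\Delta=\frac1t\sum_{i=1}^t\frac{\E|Y_i|}{M}\,.
\]
Then, for every $\Lambda\ge1$,
\[
(h-a\tau)\log\Lambda\le\tau\,(b(\tau)+1)+t\log(1/\gamma)+t\,\Lambda\Delta\log e\,.
\]
\end{lemma}

\begin{proof}
Extend $F$ and the $E_i$ arbitrarily to all arguments. A \emph{description} is a pair $w=(I,v)$ with $I\subseteq[\tau]$ and $v\in V_\tau$. There are at most $2^{\tau(b(\tau)+1)}$ descriptions. For $x\in P^t$, let $q_w(x)$ be the state whose word is $v$ and whose buffer holds the terms of $\sigma x$ at the positions in $I$. Put $Y_i^w(x)=F(q_w(x))\setminus E_i(x)$ and
\[
\Phi_w(x)=\prod_{i\in[t]:\ n+i\notin I}\Lambda^{\mathbf 1[x_i\in Y_i^w(x)]}\,\exp\bigl(-\Lambda\,|Y_i^w(x)|/M\bigr)\,.
\]
Suppose first that $x$ is uniform on $P^t$. Reveal the coordinates with $n+i\in I$, and then reveal the others in increasing order. For each of the latter, $Y_i^w(x)$ is determined before $x_i$ is revealed. Writing $r=|Y_i^w(x)|/M$, the corresponding factor has conditional mean $(1+(\Lambda-1)r)e^{-\Lambda r}\le1$. So $\Phi_w$ has mean at most $1$ under the uniform distribution, and hence $\E\,\Phi_w(X)\le\gamma^{-t}$.

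Let $w^*$ be the description of the actual state $Q$. By Jensen's inequality,
\[
\E\log\Phi_{w^*}(X)\le\log\sum_w\E\,\Phi_w(X)\le\tau\,(b(\tau)+1)+t\log(1/\gamma)\,.
\]
The buffer of $Q$ holds at most $a\tau$ examples. So the left side is at least $(h-a\tau)\log\Lambda-t\Lambda\Delta\log e$.
\end{proof}

\begin{lemma}[Averaging]\label{lem:average}
Let $0\le f_0\le\cdots\le f_T\le1$, and put $\Delta_t=\frac1t\sum_{i=0}^{t-1}(f_t-f_i)$. Then
\[
\sum_{t=1}^T\frac{\Delta_t}{t+1}\le1\,.
\]
\end{lemma}

\begin{proof}
The averages $A_t=\frac1t\sum_{i=0}^{t-1}f_i$ lie in $[0,1]$ and satisfy $A_{t+1}-A_t=\Delta_t/(t+1)$.
\end{proof}

For the third lemma, start a deterministic generator in any state and round. Present a set $D$ of size $N$ to it in a uniformly random order $\pi_1,\ldots,\pi_N$. Fix $1\le m<N$ and an interval $J$ of steps that ends at step $N-m$. A step $j\in J$ is a \emph{hit} if its output lies in $D\setminus\{\pi_1,\ldots,\pi_j\}$ and was not output at an earlier step of $J$. Let $W$ be the set of outputs at hits. Every element of $D$ that is output validly at a step of $J$ belongs to $W$.

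\begin{lemma}[Random orders]\label{lem:race}
The random variable
\[
\xi=\frac{|W\cap\{\pi_{N-m+1},\ldots,\pi_N\}|}{m}-\sum_{\text{hits }j}\frac1{N-j}
\]
has mean zero, and $\Pr[\xi\le-\gamma]\le\exp(-\gamma^2m^2/(2N))$ for every $\gamma>0$.
\end{lemma}

\begin{proof}
Let $W_j$ be the set of outputs at hits up to step $j$ that are not among $\pi_1,\ldots,\pi_j$. For $0\le j\le N-m$, put
\[
\xi_j=\frac{|W_j|}{N-j}-\sum_{\text{hits }i\le j}\frac1{N-i}\,.
\]
Then $\xi_0=0$, $\xi_{N-m}=\xi$, and
\[
\xi_j-\xi_{j-1}=\frac1{N-j}\left(\frac{|W_{j-1}|}{N-j+1}-\mathbf 1[\pi_j\in W_{j-1}]\right).
\]
Given $\pi_1,\ldots,\pi_{j-1}$, this increment has mean zero, and its absolute value is at most $1/m$. The tail bound is Azuma's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det-lower}}

Fix a generator as in the theorem. We first show that the adversary can quickly reach a state in which almost all of any given pool might have been seen.

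\begin{lemma}[Flooding a pool]\label{lem:flood}
Let $\sigma$ be a sequence of length $n\ge1$, with the budget in force from round $n$ on, and let $\gamma\in(0,1)$. There is an integer $T$ with the following property. For every finite nonempty $P\subseteq\N$, there are $t\le T$ and a nonempty family $\cS\subseteq P^t$ of repetition-free sequences such that
\begin{enumerate}[label=(\roman*)]
\item all the sequences $\sigma x$ with $x\in\cS$ lead to the same state, and
\item all but at most $\gamma|P|$ elements of $P$ occur in some member of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=|P|$. We define \emph{legal} sequences by induction on their length. The empty sequence is legal. Let $F_t(q)$ be the set of elements that occur in some legal $x\in P^t$ for which $\sigma x$ leads to the state $q$. The legal sequences of length $t+1$ are obtained by appending to such an $x$ an element of $P\setminus F_t(q)$. Legal sequences are repetition-free.

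Suppose that appending $u\in P\setminus F_t(q)$ moves the generator from $q$ to $q'$. Then appending $u$ to \emph{any} legal sequence of length $t$ that leads to $q$ gives a legal sequence that leads to $q'$. Hence
\begin{equation}\label{eq:monotone}
F_{t+1}(q')\supseteq F_t(q)\cup\{u\}\,.
\end{equation}

Suppose that the conclusion fails for $T$ and $P$. Then $|P\setminus F_t(q)|>\gamma M$ for every $t\le T$ and every state $q$ reached by a legal sequence of length $t$. Draw a legal sequence at random: write $Q_t$ for the state after $\sigma X_1\cdots X_t$, and choose $X_t$ uniformly from $P\setminus F_{t-1}(Q_{t-1})$. Put $f_t=\E|F_t(Q_t)|/M$, and define $\Delta_t$ as in Lemma~\ref{lem:average}.

By \eqref{eq:monotone}, the sets $F_t(Q_t)$ increase with $t$, and $X_i\in F_t(Q_t)\setminus F_{i-1}(Q_{i-1})$ whenever $i\le t$. In particular, $0<\Delta_t\le1$. Apply Lemma~\ref{lem:compress} with $F=F_t$, $E_i=F_{i-1}(Q_{i-1})$, and $\Lambda=1/\Delta_t$. Here $h=t$ and $\Delta=\Delta_t$. With $\tau=n+t$, we obtain
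\[
\bigl((1-a)\tau-n\bigr)\log(1/\Delta_t)\le\tau\,(b(\tau)+1)+t\log(e/\gamma)\,.
\]
Call $\tau$ \emph{regular} if $\tau\ge2n/(1-a)$ and $b(\tau)\le\tau$. For regular $\tau$,
\[
\frac{\tau}{(1-a)\tau-n}\le\frac1{1-a}\left(1+\frac{2n}{(1-a)\tau}\right).
\]
It follows that $\log(1/\Delta_t)\le b(\tau)/(1-a)+C$, where $C$ depends only on $a$, $n$, and $\gamma$. Lemma~\ref{lem:average} now gives
\[
\sum_{\text{regular }\tau\le n+T}\frac{2^{-b(\tau)/(1-a)}}{\tau}\le2^C\sum_{t=1}^T\frac{\Delta_t}{t+1}\le2^C\,.
\]
The terms of the series with $b(\tau)>\tau$ have a finite sum, so the series over all regular $\tau$ diverges. The last display therefore fails for some $T$ that does not depend on $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det-lower}]
Following Blum and Blum \cite{BB75}, call a finite repetition-free sequence \emph{locking} if no repetition-free extension of it produces a further error. A locking sequence exists. Otherwise, we could alternately extend a sequence to force a new error and append the least missing integer. This would give a repetition-free enumeration with infinitely many errors. Repetition-free extensions of a locking sequence are locking. So there is a locking sequence $\sigma$ that is a permutation of $[n]$, with $n$ as large as we wish.

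Let $1/\gamma\ge2$ be an integer. We will extend $\sigma$ to a permutation $\sigma'$ of some $[n']$, with $n'>n$, such that
\begin{equation}\label{eq:sparse}
|O\cap[n']|\le4\gamma n'
\end{equation}
on every repetition-free enumeration that extends $\sigma'$. Repeating this step with $\gamma=1/2,1/3,\ldots$ proves the theorem.

Take $T$ from Lemma~\ref{lem:flood}. Let $N$ be a large multiple of $1/\gamma$, and put $D=\{n+1,\ldots,n+N\}$ and $m=\gamma N$. Consider the pairs $(t,q)$ in which $t\le T$ and $q$ is a state at round $n+t$ whose buffered examples lie in $[n+N]$. Their number is bounded by a polynomial in $N$.

Let $\pi$ be a random order of $D$, and let $P$ be the set of its last $m$ elements. For each pair $(t,q)$, run the generator from $q$ at round $n+t$ on $\pi_1,\ldots,\pi_{N-m}$. Let $W(t,q)$ be the set of outputs at hits, with $J=[N-m]$. Each hit contributes at least $1/N$ to the sum in Lemma~\ref{lem:race}. So the inequality
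\begin{equation}\label{eq:spread}
\frac{|W(t,q)\cap P|}{m}\ge\frac{|W(t,q)|}{N}-\gamma
\end{equation}
fails with probability at most $e^{-\gamma^4N/2}$. For large $N$, we can therefore fix $\pi$ so that \eqref{eq:spread} holds for all pairs $(t,q)$.

Now apply Lemma~\ref{lem:flood} to this $P$. It gives $t$, a family $\cS$, and their common state $q$. Put $W=W(t,q)$. For each $x\in\cS$, the sequence $\sigma x\,\pi_1\cdots\pi_{N-m}$ is a repetition-free extension of $\sigma$, so it produces no error after $\sigma$. Hence $W$ contains no term of any $x\in\cS$. This gives $|W\cap P|\le\gamma m$, and then \eqref{eq:spread} gives $|W|\le2\gamma N$.

Fix $x\in\cS$. Let $\sigma'$ be $\sigma x\,\pi_1\cdots\pi_{N-m}$ followed by the remaining elements of $P$, and put $n'=n+N$. We count the outputs in $[n']$. At most $n+T$ are made during $\sigma x$. Those made during $\pi_1\cdots\pi_{N-m}$ are valid and so belong to $W$. At most $m$ are made during the rest of $\sigma'$. None is made afterwards, since it would be an error. The total is at most $n+T+3\gamma N$, which gives \eqref{eq:sparse} for large $N$.
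\end{proof}

\subsection{Proof of Theorem~\ref{thm:rand-lower}}

The next lemma replaces Lemma~\ref{lem:flood}. It uses independent examples and allows a small probability of error.

\begin{lemma}[Avoiding random examples]\label{lem:soft}
Fix a deterministic generator with budget $(a,c\log\log t)$, a sequence $\sigma$ of length $n$, and a finite nonempty set $P$. Put $T=n^2$, and let $X_1,\ldots,X_T$ be independent and uniform in $P$. Let $U\subseteq P$ be a function of the state after $\sigma X_1\cdots X_T$. Suppose that $U$ meets $\{X_1,\ldots,X_T\}$ with probability at most $\eta$, where $\eta>0$. Then
\[
\frac{\E|U|}{|P|}\le a+c+2\sqrt\eta+o(1)\,,
\]
where the last term tends to zero as $n\to\infty$, at a rate that depends only on $a$ and $c$.
\end{lemma}

\begin{proof}
Put $M=|P|$ and $\theta=\sqrt\eta$. Let $Q_t$ be the state after $\sigma X_1\cdots X_t$. For $y\in P$, put
\[
g_t(y)=\Pr[y\in U\mid X_1,\ldots,X_t]\,.
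\]
The later examples are independent of the past, so the function $g_t$ is determined by $Q_t$. Define
\[
F_t=\{y\in P:g_t(y)\le\theta\}\,,\qquad F_t^*=F_0\cup\cdots\cup F_t\,,\qquad f_t=\E|F_t^*|/M\,,
\]
and put $\alpha=1-f_T-\theta$. Conditioning on the first $t$ with $y\in F_t$ shows that $\Pr[y\in U\cap F_T^*]\le\theta$ for every $y$. Therefore
\begin{equation}\label{eq:alpha}
\E|U|/M\le1-f_T+\theta=\alpha+2\theta\,.
\end{equation}

For $i\le t$, we have $\E\,g_t(X_i)=\Pr[X_i\in U]\le\eta$. By Markov's inequality, $\Pr[X_i\notin F_t]\le\theta$. Also, $X_i$ is independent of $F_{i-1}^*$, so $\Pr[X_i\in F_{i-1}^*]=f_{i-1}\le f_T$. Hence
\[
\Pr[X_i\in F_t\setminus F_{i-1}^*]\ge\alpha\,.
\]

Put $\Lambda=\sum_{n^{3/2}\le t\le n^2}1/(t+1)=(1/2+o(1))\ln n$. By Lemma~\ref{lem:average}, some $t$ in this range has $\Delta_t\le1/\Lambda$. Apply Lemma~\ref{lem:compress} at this $t$, with $\gamma=1$, $F=F_t$, and $E_i=F_{i-1}^*$. Here $h\ge\alpha t$, and $\Delta\le\Delta_t$ because $F_t\subseteq F_t^*$. With $\tau=n+t$, we obtain
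\[
(\alpha t-a\tau)\log\Lambda\le\tau\,(c\log\log\tau+1)+t\log e\,.
\]
We have $\tau/t=1+o(1)$, and both $\log\Lambda$ and $\log\log\tau$ equal $\log\log n+O(1)$. So $\alpha\le a+c+o(1)$, and \eqref{eq:alpha} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand-lower}]
Put $\lambda=\min\{a+c,1\}$. By Fubini's theorem, the generator almost surely makes finitely many errors on the shuffled enumeration. So the probability $\eta_k$ of an error during stage $k$ tends to zero. Let $O'$ be the set of outputs that were valid when made. Then $O\setminus O'$ is almost surely finite.

Fix $\gamma\in(0,1/2)$ and let $k\to\infty$. Put
\[
n=n_k\,,\qquad N=n^5-n\,,\qquad T=n^2\,,\qquad M=\lfloor\gamma N\rfloor\,,\qquad m=M-T\,.
\]
Split the $N$ examples of stage $k$ into the first $T$, the middle $N-M$, and the last $m$. Let $X$ be the first part, and let $P$ be the set of elements in the first and last parts. Let $U$ be the set of elements of $P$ that are output during the middle part.

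Condition on the data $\cC$ consisting of the seed, the earlier stages, and the middle part in its order. Then $P$ is fixed, $X$ is a uniformly random repetition-free sequence in $P^T$, and $U$ is a function of the state after $X$. If $U$ meets $X$, there is an error during stage $k$. Let $\eta(\cC)$ be the conditional probability of such an error.

Replacing $X$ by $T$ independent uniform elements of $P$ changes its distribution by at most $T^2/M=o(1)$ in total variation. So Lemma~\ref{lem:soft} gives
\[
\frac{\E\bigl[\,|U|\bigm|\cC\,\bigr]}{M}\le a+c+2\sqrt{\eta(\cC)+T^2/M}+o(1)\,.
\]
Now average over $\cC$, using $\E\,\eta(\cC)=\eta_k\to0$ and the concavity of the square root. Since also $|U|\le M$, we get $\E|U|/M\le\lambda+o(1)$.

Next, condition only on the seed and the earlier stages. Apply Lemma~\ref{lem:race} to stage $k$, with $J$ the middle part. The elements of $W$ that lie in the last part belong to $U$, and $m/M\to1$. Hence
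\[
\E[\Sigma]\le\lambda+o(1)\,,\qquad\text{where}\qquad\Sigma=\sum_{\text{hits }j}\frac1{N-j}\,.
\]
The hits occur at $|W|$ distinct steps, so
\[
\Sigma\ge\sum_{j=1}^{|W|}\frac1{N-j}\ge\ln\frac{N}{N-|W|}\,.
\]
Thus $|W|/N\le1-e^{-\Sigma}$. By Jensen's inequality, $\E|W|/N\le1-e^{-\lambda}+o(1)$.

Every element of $O'\cap[n_{k+1}]$ is output validly by the end of stage $k$. At most $n$ of them are output before that stage, and at most $M$ during its first and last parts. The others belong to $W$. Therefore
\[
\limsup_{k\to\infty}\frac{\E\,|O'\cap[n_{k+1}]|}{n_{k+1}}\le1-e^{-\lambda}+\gamma\,.
\]
Since $\gamma$ is arbitrary, Fatou's lemma gives $\E[\mlow(O;K)]=\E[\mlow(O';K)]\le1-e^{-\lambda}$. Averaging over the shuffles yields a fixed enumeration with the same bound.
\end{proof}

\section{Conclusion}

Dense generation of unseen strings takes on the order of $t\log\log t$ bits of memory after $t$ examples. For deterministic generators, the convergence of one series separates the full-memory density $1/2$ from density zero (Theorem~\ref{thm:det}). For randomized generators, the optimal density rises along the curve $1-e^{-(a+c)}$ until it reaches the full-memory value $1-1/e$ (Theorem~\ref{thm:rand}).

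The same amounts are necessary for one known language and sufficient for any countable collection. To leading order, uncertainty about the target is free, and the cost of breadth is the cost of not repeating the data.

\end{document}
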